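\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\cS}{\mathcal S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfm}{\mathsf m}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfE}{\mathsf E}
\newcommand{\sfF}{\mathsf F}
\newcommand{\sfG}{\mathsf G}
\newcommand{\sfM}{\mathsf M}
\newcommand{\sfN}{\mathsf N}
\newcommand{\sfR}{\mathsf R}
\newcommand{\eps}{\varepsilon}
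\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[The $C^{sp'}$-conjecture for large $p$]{Sharp gradient H\"older continuity for\\ $(s,p)$-Poisson equations with large $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the $C^{sp'}$-conjecture for the fractional $p$-Poisson equation in every dimension $n\ge2$, provided $p\ge N$ and $1-\frac1p<s\le 1-p^{-2}(\log p)^N$, where $N=N(n)$. More generally, a right-hand side in $L^r_{\rm loc}$ yields a H\"older continuous gradient with the optimal exponent $sp'-1-\frac{n}{r(p-1)}$ whenever this number is positive. In the same range, every entire $(s,p)$-harmonic function is affine.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
For the Poisson equation with $f\in L^r$, Calder\'on--Zygmund theory and the Sobolev--Morrey embeddings give two sharp statements. If $1<r<n$, the gradient lies in $L^{nr/(n-r)}$, and if $n<r<\infty$, it is H\"older continuous with exponent $1-\frac nr$. For $-\Delta_pu=f$ with $p>2$, the analogue of the first statement is classical. The second one, with exponent $(1-\frac nr)/(p-1)$, lies deeper, since it requires quantitative information at critical points. Its endpoint $r=\infty$ is the $C^{p'}$-conjecture. This was proved in the plane by Ara\'ujo, Teixeira and Urbano \cite{ATU}, for $p$ near $2$ by S.-C.~Lee and T.~Lee \cite{LL}, and for $p\ge p_o(n)$ by Ma, Wang and Zhu \cite{MWZ}. Very recently T.~Lee and Oh \cite{LO} settled all cases with computer assistance.

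\subsection{Fractional $p$-Poisson equations}
We study the same question for
\begin{equation}\label{eq}
(-\Delta_p)^su(x):={\rm p.v.}\int_{\R^n}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{n+sp}}\dd y=f(x)\quad\text{in }\Omega .
\end{equation}
When $sp'>1$, B\"ogelein, Duzaar, Liao and Moring \cite{BDLM} found the optimal integrability of $\nabla u$ for $f\in L^r$ with $r$ below the threshold $\frac{n}{(p-1)(sp'-1)}$. Above the threshold, scaling predicts
\begin{equation}\label{beta}
\nabla u\in C^{0,\beta}_{\rm loc},\qquad \beta:=sp'-1-\frac{n}{r(p-1)} .
\end{equation}

For bounded $f$, Brasco, Lindgren and Schikorra \cite{BLS} proved H\"older continuity of $u$ with every exponent below $\min\{1,sp'\}$ when $p\ge2$. Biswas and Topp \cite{BT} reached this exponent for $sp'\ne1$, and Xiao \cite{X} found the sharp modulus for $sp'=1$. For $f=0$, H\"older continuity of the gradient is due to Giovagnoli, Jesus and Silvestre \cite{GJS}; see \cite{Z,LOS} for the remaining parameters. Their exponent $\alpha_o$ is not explicit. Giovagnoli and Jesus \cite{GJ} obtained the exponent $\alpha_o\beta/(1+\alpha_o+\beta)$ for $f\in L^r$. They formulated the \emph{$C^{sp'}$-conjecture}, that $f\in L^\infty$ implies $u\in C^{sp'}_{\rm loc}$ whenever $sp'\neq 1$, and left open the whole range $sp'>1$, that is, $s>1-\frac1p$.

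We prove the conjecture, together with \eqref{beta}, when $p$ is large.

\begin{theorem}\label{T1}
For every $n\ge2$ there is $N=N(n)$ with the following property. Suppose that
\begin{equation}\label{range}
p\ge N,\qquad 1-\frac1p<s\le1-\frac{(\log p)^N}{p^2},
\end{equation}
and that $f\in L^r_{\rm loc}(\Omega)$ with $\frac{n}{(p-1)(sp'-1)}<r\le\infty$. Then every local weak solution of \eqref{eq} belongs to $C^{1,\beta}_{\rm loc}(\Omega)$, with $\beta$ as in \eqref{beta}. Moreover, for every ball $B_{2R}\Subset\Omega$,
\[
R^{1+\beta}[\nabla u]_{C^{0,\beta}(B_R)}\le c\Big[\|u\|_{L^\infty(B_{2R})}+\Tail(u;B_{2R})+\big(R^{sp-\frac nr}\|f\|_{L^r(B_{2R})}\big)^{\frac1{p-1}}\Big],
\]
where $c=c(n,p,s,r)$. In particular, $f\in L^\infty_{\rm loc}(\Omega)$ implies $u\in C^{1,sp'-1}_{\rm loc}(\Omega)$.
\end{theorem}

The endpoint $r=\infty$ gives a Liouville theorem that assumes no growth condition beyond the one needed to write down the equation.

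\begin{theorem}\label{T2}
Under \eqref{range}, every local weak solution of $(-\Delta_p)^su=0$ in $\R^n$ is affine.
\end{theorem}

\begin{remark}
Condition \eqref{range} covers the interval $1-\frac1p<s<1$ up to the fraction $(\log p)^N/p$. For $s$ close to $1$, the conjecture was known for $p>(1-s)^{-1}$, and it now holds for all $p\ge(1-s)^{-\frac12-\eps}$ other than the excluded value $(1-s)^{-1}$. The order $sp-p+2\in(1,2)$ of the linearized operator can be prescribed arbitrarily. We do not prove the full conjecture: our method says nothing about $p<N$, or about $s>1-p^{-2}(\log p)^N$.
\end{remark}

\subsection{Optimality}
If $b>\beta$ is close to $\beta$, then $u=\min\{|x|^{1+b},1\}$ solves \eqref{eq} near the origin with $f\in L^r$; see the discussion of optimality in \cite[\S1]{GJ}. Hence $\beta$ cannot be increased for any $r$.

\subsection{Comments on techniques}
As in \cite{ATU,MWZ,LO}, we reduce the estimate to a statement about entire solutions. Here the reduction meets a nonlocal obstruction. At the growth $|x|^{sp'}$ the tail diverges logarithmically, so a blow-up limit solves the equation only up to an unknown constant. The corresponding local Liouville theorem is false, as $|x|^{p'}$ has constant $p$-Laplacian. We therefore have to show that the tail cannot imitate a constant source on all scales.

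We consider an entire solution with a critical point at the origin. Since $p$ is large, only segments along which $u$ has almost maximal slope contribute to the operator. We call them steep. The proof has three parts.

First, suppose that steep segments leave the origin both upwards and downwards. By comparing $u$ with cones we show that all steep segments near the origin, down to length $p^{-28}$, are almost parallel (\S\S\ref{S3}--\ref{S4}). This is where the upper bound on $s$ is essential.

Second, a Bernstein argument shows that such an alignment excludes a critical point (\S\ref{S5}). The linearized kernel has no lower bound. In its place we use a one-dimensional Hardy inequality along each ray.

Third, steep segments therefore leave the origin with one sign only. Each scale then increases the effective source by a fixed amount, which is incompatible with the growth of $u$ (\S\ref{S6}).

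Several of the underlying ideas come from elsewhere. Comparison with cones goes back to the infinity Laplacian \cite{CEG}, and radial comparison for large $p$ is used in \cite{MWZ}. Flatness estimates for the gradient appear in \cite{ES}. The use of long jumps in a maximum principle is due to \cite{Sil}, the nonlocal Bernstein technique to \cite{CDV}, and the idea of following the degenerate kernel along rays to \cite{GJS}. The blow-up in Lemma~\ref{nondeg} follows \cite{RS}. We use neither the local result of \cite{LO} nor any computer calculation.

\section{Notation and preliminaries}
We write $J(t)=|t|^{p-2}t$, $k(h)=|h|^{-n-sp}$, $\hat z=z/|z|$, and
\[
\ell=\log p,\quad \kappa=p(1-s),\quad \tau=1-\kappa,\quad \sigma=1+\tau,\quad \alpha=sp'-1=\frac{\tau}{p-1}.
\]
Thus \eqref{range} gives $0<\tau<1$ and $p\kappa\ge\ell^N$. In particular $1/\kappa\le p$. Inside double integrals, $\delta g=g(x)-g(y)$ and $k=k(x-y)$.

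A \emph{local weak solution} of \eqref{eq} is a function $u\in W^{s,p}_{\rm loc}(\Omega)$ such that $\int|u|^{p-1}(1+|x|)^{-n-sp}\dd x<\infty$ and
\[
\frac12\iint J(\delta u)\,\delta\varphi\;k\dd x\dd y=\int f\varphi\dd x
\]
for all $\varphi\in W^{s,p}(\R^n)$ with compact support in $\Omega$. We set
\[
\Tail(u;B_R(x_o))^{p-1}=R^{sp}\int_{|z-x_o|>R}|u(z)|^{p-1}k(z-x_o)\dd z .
\]

We assume \eqref{range} throughout. Except in \S\ref{known} and \S\ref{S7}, the constants $C,c>0$ depend only on $n$ unless indicated. We take $N$ so large that finitely many inequalities valid for large $p$ hold. In particular, powers of $\ell$ are negligible against powers of $p$, and these are negligible against $e^{\ell^2}$.

\subsection{Known results}\label{known}
For $f$ as in Theorem~\ref{T1}, local weak solutions are locally bounded \cite[\S3]{BLS}. We use the following two theorems.

\begin{theorem}[{\cite[Theorem 1.1]{GJ}}]\label{GJ}
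Let $p\ge2$ and $sp-\frac nr>p-1$. There are $\alpha_o,c>0$, depending on $n,p,s,r$, such that every weak solution of \eqref{eq} in $B_2$ satisfies
\[
\|u\|_{C^{1,\alpha_o}(B_1)}\le c\big[\|u\|_{L^\infty(B_2)}+\Tail(u;B_2)+\|f\|_{L^r(B_2)}^{1/(p-1)}\big].
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.1]{RS}}]\label{RS}
Let $L$ be a nondegenerate symmetric stable operator of order $\sigma\in(0,2)$. If $Lw=0$ in $\R^n$ and $|w(x)|\le c(1+|x|)^b$ with $b<\sigma$, then $w$ is a polynomial of degree at most $b$.
\end{theorem}

If $\mathcal C$ is a nonempty open cone and $\eps>0$, Plancherel's theorem gives
\begin{equation}\label{coerc}
\|w\|_{H^{\sigma/2}(\R^n)}^2\le c\|w\|_{L^2}^2+c\int_{\mathcal C\cap B_\eps}\frac{\|w(\cdot+h)-w\|_{L^2}^2}{|h|^{n+\sigma}}\dd h,
\end{equation}
with $c=c(n,\sigma,\mathcal C,\eps)$.

\subsection{Elementary inequalities}
By the mean value theorem,
\begin{equation}\label{pair}
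J(A)+J(B)\le(p-1)\max\{A,B,0\}^{p-2}(A+B)_+\qquad\text{for }A,B\in\R .
\end{equation}

\begin{lemma}\label{hardy}
Let $a\in C([0,T])$ and $S_o=a(0)$. Put
\[
S(t)=\frac1t\int_0^ta,\qquad Q=\max\{|S|,|S_o|\},\qquad G=\int_{S_o}^{S}|z|^{p-2}(z-S_o)\dd z .
\]
Then
\begin{gather}
\int_0^TG\,\frac{\dd t}{t^{1+\sigma}}\le\frac14\int_0^T|S|^{p-2}(a-S_o)^2\frac{\dd t}{t^{1+\sigma}},\label{H1}\\
Q^{p-2}(S-S_o)^2\le Cp^2G,\qquad Q^p\le C\min\{|S|,|S_o|\}^p+Cp^4G.\label{H2}
\end{gather}
\end{lemma}

\begin{proof}
Since $a=S+tS'$, we have $(a-S_o)^2\ge4t(S-S_o)S'$. Hence
\[
4G(t)\le\int_0^t|S|^{p-2}(a-S_o)^2\frac{\dd t'}{t'} .
\]
Multiplying by $t^{-1-\sigma}$ and integrating gives \eqref{H1}, because $\sigma\ge1$.

Next, $G=(S-S_o)^2\int_0^1b\,|S_o+b(S-S_o)|^{p-2}\dd b$. On an interval of length $\frac1{2p}$ the modulus is at least $(1-\frac1p)Q$. This proves the first part of \eqref{H2}. The second part follows by distinguishing whether or not $|S-S_o|\le Q/p$.
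\end{proof}

\subsection{Entire solutions of critical growth}
Given $u$, put
\[
\Delta(x_o,x,z)=J(u(z)-u(x))k(z-x)-J(u(z)-u(x_o))k(z-x_o).
\]
If $|u(x)|\le\max\{1,|x|\}^{1+\alpha}$, then $(1+\alpha)(p-1)=sp$ and the mean value theorem give
\begin{equation}\label{far}
|\Delta(x_o,x,z)|\le Cp\rho\,|z|^{-n-1}\qquad\text{for }\rho\ge1,\ x_o,x\in B_\rho,\ |z|\ge p\rho .
\end{equation}

\begin{definition}\label{class}
The class $\cS$ consists of all $u\in C^1(\R^n)$ with
\[
u(0)=0,\qquad |u(x)|\le\max\{1,|x|\}^{1+\alpha},\qquad \sup_{\R^n}(1+|x|)^{-\alpha}|\nabla u|<\infty,
\]
that have the following property. For every ball $D=B_R(x_o)$ there is a number $\sfc(x_o,R)$ such that
\begin{equation}\label{weak}
\frac12\iint_{D\times D}J(\delta u)\,\delta\varphi\;k\dd x\dd y=\int_D\varphi(x)\bigg[\int_{\R^n\setminus D}\Delta(x_o,x,z)\dd z-\sfc(x_o,R)\bigg]\dd x
\end{equation}
for all Lipschitz functions $\varphi$ with compact support in $D$.
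\end{definition}

We call $\sfc$ the \emph{effective source}. For $z\ne x$ we introduce
\[
S(x,z)=\frac{u(z)-u(x)}{|z-x|},\qquad \xi(x,z)=S(x,z)\frac{z-x}{|z-x|},\qquad \mathrm d\mu_x(z)=\frac{|S(x,z)|^{p-2}}{|z-x|^{n+\sigma}}\dd z .
\]
The measure $\mu_x$ is the kernel of the linearized operator. We also set
\[
\sfm(x,R)=\mu_x\big(\R^n\setminus B_R(x)\big),\qquad \sfF^\pm(x;R,R')=\int_{R<|z-x|<R'}\frac{S(x,z)_\pm^{p-1}}{|z-x|^{n+\tau}}\dd z .
\]
Comparing \eqref{weak} in two concentric balls gives
\begin{equation}\label{flux}
\sfc(x,R')-\sfc(x,R)=\sfF^+(x;R,R')-\sfF^-(x;R,R').
\end{equation}

If $u\in\cS$, then $-u\in\cS$, with effective source $-\sfc$. For $d\ge1$ also $u_d:=d^{-1-\alpha}u(d\,\cdot)\in\cS$. The quantities $\sfc(0,R)$ and $\sfF^\pm(0;R,R')$ for $u_d$ equal those for $u$ at the radii $dR$ and $dR'$.

\section{Comparison with cones}\label{S3}
In \S\S\ref{S3}--\ref{S6} we assume $u\in\cS$.

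\subsection{Barriers}
For a ball $D$ and $x\in D$, let
\[
\sfN_D[\phi](x)={\rm p.v.}\int_DJ(\phi(z)-\phi(x))k(z-x)\dd z .
\]

\begin{lemma}\label{touch}
Let $D=B_R(x_o)$ and $\phi\in C(\overline D)$. Suppose that $u-\phi$ attains its maximum over $\overline D$ at a point $x\in D$ near which $\phi$ is $C^2$. Then
\[
\sfc(x_o,R)\le\sfN_D[\phi](x)+\int_{\R^n\setminus D}\Delta(x_o,x,z)\dd z .
\]
\end{lemma}

\begin{proof}
After adding $\eps|z-x|^2$ to $\phi$, we may assume that the maximum is strict. Test \eqref{weak} with $\varphi=(u-\phi-m)_+$, where $m$ is slightly below the maximum. Since $(J(\delta u)-J(\delta\phi))\delta\varphi\ge0$, we obtain
\[
\int_D\varphi\,\bigg[\sfN_D[\phi]+\int_{\R^n\setminus D}\Delta\dd z-\sfc(x_o,R)\bigg]\dd x\ge0 .
\]
The bracket is continuous near $x$, and the support of $\varphi$ shrinks to $x$ as $m$ increases to the maximum. Finally let $\eps\downarrow0$.
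\end{proof}

\begin{lemma}\label{radial}
Let $\phi(z)=\omega(|z|)$, where $\omega$ is continuous and nondecreasing on $[0,\infty)$ and $C^2$ on $(0,\infty)$. Let $|x|=\rho>0$ and $H,K\ge1$. Suppose that $\omega'\le a$ on $[\rho,\infty)$ and $\omega''\le aH/(p\rho)$ on $[\frac\rho2,\frac{3\rho}2]$. Then, with $\delta_h\phi=\phi(x+h)-\phi(x)$,
\begin{align}
{\rm p.v.}\int_{|h|<\rho/2}J(\delta_h\phi)k(h)\dd h&\le \frac{CH}{\kappa}\,a^{p-1}p^{-\frac{n-1}2}\rho^{-\tau},\label{R1}\\
\int_{\rho/2<|h|<K\rho}J(\delta_h\phi)_+k(h)\dd h&\le CK^n\,a^{p-1}p^{-\frac{n-1}2}\rho^{-\tau}.\label{R2}
\end{align}
\end{lemma}

\begin{proof}
We may take $x=e_1$. Write $h=t\theta$ with $\theta\in\Sph$. From $1+t-|x+h|\ge t(1-\theta_1)/(1+t)$ we get
\[
(\delta_h\phi)_+\le at\,e^{-(1-\theta_1)/(1+t)} .
\]
For $b>0$ and $j\in\{0,1\}$ we have $\int_{\Sph}(1-\theta_1)^je^{-b(1-\theta_1)}\dd\theta\le Cb^{-j-\frac{n-1}2}$. The case $j=0$ gives \eqref{R2}.

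For $t\le\frac12$ we have $|x+h|+|x-h|-2\le2t^2(1-\theta_1^2)$, and therefore
\[
\delta_h\phi+\delta_{-h}\phi\le at^2\big(4(1-|\theta_1|)+H/p\big).
\]
By \eqref{pair},
\[
J(\delta_h\phi)+J(\delta_{-h}\phi)\le Cp\,a^{p-1}t^pe^{-p(1-|\theta_1|)/2}\big(1-|\theta_1|+H/p\big).
\]
Integrating and using $p-1-sp=\kappa-1$ gives \eqref{R1}.
\end{proof}

\subsection{An almost sharp Lipschitz bound}
\begin{lemma}\label{holder}
Let $\gamma=10n\ell/(p-1)$. For all $x,y\in B_{p^3}$,
\begin{align}
|u(x)-u(y)|&\le p^{10\gamma}|x-y|^{1-\gamma},\label{Ho}\\
|u(x)-u(y)|&\le\big(1+\ell^3/p\big)\max\{|x-y|,p^{-40}\}.\label{Li}
\end{align}
\end{lemma}

\begin{proof}
Estimate \eqref{Li} follows from \eqref{Ho}. By passing to $u_{p^3}$ and using $\alpha\le\gamma$, it suffices to prove \eqref{Ho} in $B_1$ with the constant $p^{4\gamma}$. Suppose that $u(x_1)-u(y_1)>p^{4\gamma}|x_1-y_1|^{1-\gamma}$ for some $x_1,y_1\in B_1$. Put $D=B_{p^2}$ and $\phi(z)=p^{4\gamma}|z-y_1|^{1-\gamma}$. For $p\le|z|\le p^2$,
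\[
u(z)-u(y_1)\le p^{2\alpha}|z|+1\le p^{4\gamma}(2p^2)^{-\gamma}(|z|-1)\le\phi(z).
\]
Hence $u-\phi$ attains its maximum over $\overline D$ at some $x\in B_p\setminus\{y_1\}$.

Let $\rho=|x-y_1|$, $b=\phi(x)/\rho\ge p^{2\gamma}$ and $\Gamma=10n\ell$. We bound three contributions to $\sfN_D[\phi](x)$, each in units of $b^{p-1}\rho^{-\tau}$.
\begin{itemize}
\item By \eqref{R1} with $a=(1-\gamma)b$, the ball $B_{\rho/2}(x)$ contributes at most $Cpe^{-\Gamma}$.
\item By concavity, $\delta_h\phi\le b|h|(1+|h|/\rho)^{-\gamma}$. So the positive part of the integrand outside this ball contributes at most $C(3/2)^{-\Gamma}\le Cp^{-4n}$.
\item For $z\in B_{\rho/p}(y_1)$ we have $\phi(z)-\phi(x)\le-(1-\frac3p)b|z-x|$. These points contribute at most $-cp^{-n}$.
\end{itemize}
Thus $\sfN_D[\phi](x)\le-cp^{2\Gamma-n-1}$. Lemma~\ref{touch} and \eqref{far} give $\sfc(0,p^2)<0$. The same argument for $-u$, with $x_1$ and $y_1$ interchanged, gives $\sfc(0,p^2)>0$. This is a contradiction.
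\end{proof}

From now on $\Lambda$ denotes either $\ell^4$ or $\ell^{30}$, and $\vartheta=\ell^{-2}$. A pair $(x,z)$ is \emph{steep} if $|S(x,z)|\ge1-\Lambda/p$. For $x_o\in B_1$, estimate \eqref{Li} and the growth of $u$ give
\begin{equation}\label{slope}
|S(x_o,z)|\le1+2\Lambda/p\qquad\text{if }p^{-40}\le|z-x_o|\le e^\Lambda,
\end{equation}
and $|S(x_o,z)|^{p-1}\le C|z|^\tau$ if $|z-x_o|>e^\Lambda$. It follows that
\begin{equation}\label{negl}
\int_{|z-x_o|>e^\Lambda}(1+|S|)\dd\mu_{x_o}+\mu_{x_o}\big\{|z-x_o|>p^{-30},\ (x_o,z)\text{ not steep}\big\}\le e^{-\Lambda/2}.
\end{equation}
To shorten formulas in the proofs, we often shift coordinates and subtract a constant so that $x_o=0$ and $u(x_o)=0$.

\subsection{The far field along a steep segment}
When the base point moves up a steep segment, the far field hardly increases. It decreases substantially if it has mass in other directions.

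\begin{lemma}\label{mono}
Let $x_o\in B_1$, $p^{-31}\le\rho\le\Lambda^2$ and $R\ge\Lambda^2\rho$. Suppose that $|x-x_o|\le\rho$ and $u(x)-u(x_o)\ge|x-x_o|-5\Lambda\rho/p$. Then
\[
\int_{|z-x_o|>R}\Delta(x_o,x,z)\dd z\le C\Lambda\rho\,\sfm(x_o,R)+e^{-\Lambda/2}.
\]
Suppose in addition that $|x-x_o|=\rho$. Let $Z\subset\{R<|z-x_o|\le e^\Lambda\}$ be a measurable set on which $(x_o,z)$ is steep and $|\xi(x_o,z)-\frac{x-x_o}\rho|\ge\vartheta/2$. Then one may subtract
\[
c\int_Z\min\{|z-x_o|,\,p\vartheta^2\rho\}\dd\mu_{x_o}(z)
\]
from the right-hand side.
\end{lemma}

\begin{proof}
By \eqref{far}, the region $|z-x_o|>e^\Lambda$ contributes at most $Cp\Lambda^2e^{-\Lambda}$. Shift to $x_o=0$, let $R<|z|\le e^\Lambda$, and write $S=S(0,z)$, $S'=S(x,z)$. Then
\[
\Delta=\frac{J(S')}{|z-x|^{n+\tau}}-\frac{J(S)}{|z|^{n+\tau}},\qquad S'-S=\frac{S\,(|z|-|z-x|)-u(x)}{|z-x|}.
\]
By \eqref{slope}, $S'\le S+8\Lambda\rho/(p|z|)$, and the last term is at most $1/p$. We replace $S'$ by this upper bound and use $|z-x|=|z|(1+O(\rho/|z|))$. This gives
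\[
\Delta\le C\Lambda\rho\,\big(|S|^{p-2}+2^{-p}\big)|z|^{-n-\sigma},
\]
and the first claim follows by integration.

For $z\in Z$ we have $|\sgn(S)\hat z-\hat x|\ge\vartheta/3$. Hence
\[
\sgn(S)(|z|-|z-x|)\le\sgn(S)\,\hat z\cdot x+\rho^2/|z|\le\rho(1-\vartheta^2/20),
\]
and so $S'\le S-\vartheta^2\rho/(30|z|)$. Since $J(S)-J(S-\eta)\ge c\min\{1,p\eta\}|S|^{p-2}$ for $\eta>0$ and $\frac12\le|S|\le2$, we find
\[
\Delta\le\big[C\rho-c\min\{|z|,p\vartheta^2\rho\}\big]|S|^{p-2}|z|^{-n-\sigma}\quad\text{on }Z.\qedhere
\]
\end{proof}

\subsection{An upper bound for the effective source}
It is essential that the next estimate loses only a power of $\Lambda$, and no power of $p$.

\begin{proposition}\label{upper}
Let $x_o\in B_1$, $p^{-30}\le d\le1$ and $R=\Lambda^6d$. Suppose that $S(x_o,x_1)\ge1-3\Lambda/p$ for some $x_1$ with $|x_1-x_o|=d$. Then there is a point $x$ with
\[
d/4\le|x-x_o|\le14\Lambda d,\qquad S(x_o,x)\ge1-5\Lambda/p,
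\]
such that, for some $C_1=C_1(n)$,
\[
\sfc(x_o,R)\le\frac{\Lambda^{C_1}}\kappa\,\sfF^+(x_o;4d,R)+\int_{|z-x_o|>R}\Delta(x_o,x,z)\dd z+e^{-\Lambda/2}.
\]
\end{proposition}

\begin{proof}
Shift to $x_o=0$. Let $b$ be the larger of $1-\Lambda/p$ and $\max_{8d\le|z|\le R}S(0,z)$. By \eqref{Li}, $b\le1+\Lambda/p$.

Choose a convex $C^2$ function $\omega$ with $\omega(0)=0$ and $\omega''\le C\Lambda/(pd)$ such that
\[
\omega'=1-5\Lambda/p\ \text{ on }[0,d],\qquad \omega'=a:=b+1/p\ \text{ on }[2d,\infty).
\]
Put $\phi=\omega(|\cdot|)$ and $D=B_R$. As $\omega(t)\ge at-14\Lambda d/p$, we have $u\le\phi$ for $14\Lambda d\le|z|\le R$. Moreover $(u-\phi)(x_1)\ge2\Lambda d/p$, whereas \eqref{Li} gives $u-\phi<2\Lambda d/p$ in $B_{d/4}$. So $u-\phi$ attains a positive maximum over $\overline D$ at a point $x$ with the stated properties. Lemma~\ref{radial} with $H=C\Lambda^2$ and $K=8\Lambda^6$ yields
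\begin{equation}\label{Nb}
\sfN_D[\phi](x)\le\Lambda^C\kappa^{-1}b^{p-1}p^{-\frac{n-1}2}d^{-\tau}.
\end{equation}

If $b=1-\Lambda/p$, the right-hand side is at most $e^{-\Lambda/2}$. Otherwise $b=S(0,z_1)$ with $8d\le|z_1|\le R$. Consider the points
\[
z=(1-t)z_1+y,\qquad \tfrac1{2\Lambda}\le t\le\tfrac1\Lambda,\quad y\perp z_1,\quad |y|\le|z_1|(\Lambda p)^{-1/2}.
\]
They satisfy $|z-z_1|\le(t+\frac1p)|z_1|$ and $4d<|z|\le(1-t+\frac1p)|z_1|<R$. By \eqref{Li}, $u(z)\ge(b(1-t)-\frac4p)|z_1|$, so $S(0,z)\ge b-C/p$. These points fill a set of measure $c|z_1|^n\Lambda^{-1}(\Lambda p)^{-\frac{n-1}2}$. Hence
\[
\sfF^+(0;4d,R)\ge\Lambda^{-C}b^{p-1}p^{-\frac{n-1}2}d^{-\tau}.
\]
In both cases the claim follows from \eqref{Nb} and Lemma~\ref{touch}.
\end{proof}

\section{Alignment of steep segments}\label{S4}
In this section $\Lambda=\ell^{30}$. We first show that, seen from the midpoint of a steep segment, almost all the mass of the linearized kernel lies in the direction of that segment.

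\begin{lemma}\label{mid}
Let $x_o\in B_1$, $p^{-30}\le d\le1$ and $\theta\in\Sph$, and suppose that $S(x_o-d\theta,x_o+d\theta)\ge1-\Lambda/p$.
\begin{enumerate}
\item[(i)] If $p^{-35}\le|z-x_o|\le e^\Lambda$ and $|S(x_o,z)|\ge1-5\Lambda/p$, then
\[
|\xi(x_o,z)-\theta|^2\le\frac{C\Lambda}p\Big(\frac{|z-x_o|}d+\frac d{|z-x_o|}\Big).
\]
\item[(ii)] We have
\[
\mu_{x_o}\big\{|z-x_o|>4d,\ |\xi(x_o,z)-\theta|>\vartheta\big\}\le\ell^{-1}\sfm(x_o,4d)+e^{-\Lambda/3}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Shift to $x_o=0$. By \eqref{Li}, $\pm u(\pm d\theta)\ge(1-3\Lambda/p)d$.

(i) For $|z|\ge p^2$ the claim follows from \eqref{slope}. Let $|z|<p^2$ and, by symmetry, $S(0,z)>0$. Then $u(z)-u(-d\theta)\ge(1-5\Lambda/p)(|z|+d)$. Hence \eqref{Li} gives
\[
\frac{|z|\,d\,(1-\hat z\cdot\theta)}{|z|+d}\le|z|+d-|z+d\theta|\le\frac{C\Lambda}p(|z|+d),
\]
which implies (i).

(ii) Let $Z$ be the set of all $z$ with $4d<|z|\le e^\Lambda$ such that $(0,z)$ is steep and $|\xi(0,z)-\theta|>\vartheta$. By \eqref{negl} it suffices to estimate $\mu_0(Z)$. By (i), every $z\in Z$ satisfies $|z|\ge cpd\Lambda^{-2}>R:=\Lambda^6d$.

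Apply Proposition~\ref{upper} with $x_1=d\theta$. By (i), the resulting point $x$ satisfies $|\hat x-\theta|\le\vartheta/4$. So both parts of Lemma~\ref{mono} apply with $\rho=|x|$. Since $\sfF^+(0;4d,R)\le2R\,\sfm(0,4d)$, we obtain
\[
\sfc(0,R)\le\frac{C\Lambda^{C_1+6}}\kappa\,d\,\sfm(0,4d)-\frac{cpd}{\Lambda^2}\,\mu_0(Z)+2e^{-\Lambda/2}.
\]
The same argument for $-u$ and $-\theta$, which have the same set $Z$, bounds $-\sfc(0,R)$ by the same expression. Adding the two inequalities gives
\[
\mu_0(Z)\le\frac{C\Lambda^{C_1+8}}{p\kappa}\,\sfm(0,4d)+p^{30}e^{-\Lambda/2}.
\]
As $p\kappa\ge\ell^N$, this proves (ii) once $N\ge30(C_1+9)$.
\end{proof}

\begin{proposition}\label{align}
Suppose that
\begin{equation}\label{two}
\sup_{B_1}u\ge1-\ell^{29}/p\qquad\text{and}\qquad\inf_{B_1}u\le-1+\ell^{29}/p .
\end{equation}
Then there is $e\in\Sph$ such that for every $x$ with $|x|<\frac12p^{-1/2}$ we have
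\begin{equation}\label{mass}
\sfm(x,\tfrac12)\ge e^{-\Lambda/4}
\end{equation}
and
\begin{equation}\label{dir}
\int_{|z-x|>p^{-28}}\chi\,|\xi(x,z)-e|\dd\mu_x(z)\le\frac C\ell\int_{\R^n}\chi\dd\mu_x
\end{equation}
for every measurable $\chi\colon\R^n\to[0,1]$ that equals $1$ outside $B_{1/2}(x)$.
\end{proposition}

\begin{proof}
\textit{Step 1: Flatness.} Put $\eps=\ell^{29}/p$. Choose $z_\pm\in\overline B_1$ with $\pm u(z_\pm)\ge1-\eps$, and let $e=\hat z_+$. By \eqref{Li}, $|z_\pm|\ge1-C\eps$ and $|z_+-z_-|\ge2-C\eps$. Thus $|z_++z_-|^2\le C\eps$.

Let $x$ satisfy $|x\cdot e|\le\frac12$ and $|x-(x\cdot e)e|\le p^{-1/2}$. Then $|x-z_\pm|\le1\mp x\cdot e+C\eps$, and \eqref{Li} gives
\[
|u(x)-x\cdot e|\le C\eps .
\]

Now let $|x|<p^{-1/2}$. For $z\in B_{1/p}(z_+)$ we have $S(x,z)\ge1-C\eps$. Hence $\sfm(x,\frac12)\ge cp^{-n}e^{-C\ell^{29}}$, which gives \eqref{mass}. Moreover, Lemma~\ref{mid} applies at $x$ with $d=\frac18$ and $\theta=e$. It yields
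\begin{equation}\label{top}
\mu_x\big\{|z-x|>\tfrac12,\ |\xi(x,z)-e|>\vartheta\big\}\le\ell^{-1}\sfm(x,\tfrac12)+e^{-\Lambda/3}.
\end{equation}

\textit{Step 2: Induction over scales.} Let $d_j=2^{-j}p^{-3/4}$ and $\rho_j=\frac12p^{-1/2}+2d_j$. We claim that, as long as $d_j\ge p^{-29}$, every steep pair $(x,z)$ with $x\in B_{\rho_j}$ and $d_j\le|z-x|\le\frac12$ satisfies
\begin{equation}\label{ind}
|\xi(x,z)-e|\le(3j+1)\vartheta .
\end{equation}
For $j=0$ this follows from Lemma~\ref{mid}\,(i).

Assume the claim for $j$. Let $(x,z)$ be steep with $x\in B_{\rho_{j+1}}$ and $d_{j+1}\le|z-x|<d_j$. Its midpoint $x_o$ lies in $B_{\rho_j}$. Apply Lemma~\ref{mid}\,(ii) at $x_o$ with $d=\frac12|z-x|$ and $\theta=\xi(x,z)/|\xi(x,z)|$, and note that $d_j\le4d\le\frac12$. Consider the two subsets of $\{|y-x_o|>4d\}$ on which
\[
|\xi(x_o,y)-\theta|>\vartheta,\qquad\text{respectively}\qquad|\xi(x_o,y)-e|>(3j+1)\vartheta .
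\]
Each has $\mu_{x_o}$-measure at most $\ell^{-1}\sfm(x_o,4d)+2e^{-\Lambda/3}$. For the second set this follows from \eqref{ind}, \eqref{negl} and \eqref{top}. By \eqref{mass}, the two sets cannot cover $\{|y-x_o|>4d\}$. Therefore $|\theta-e|\le(3j+2)\vartheta$, and the claim holds for $j+1$.

\textit{Step 3: Conclusion.} After at most $C\ell$ steps we have $d_j\le p^{-28}$, and the right-hand side of \eqref{ind} is at most $C/\ell$. Together with \eqref{slope}, \eqref{negl}, \eqref{mass} and \eqref{top}, this gives \eqref{dir}.
\end{proof}

\section{Non-vanishing of the gradient}\label{S5}
We write $v=\nabla u$ and $K(x,y)=|u(x)-u(y)|^{p-2}k(x-y)$. Thus $\mathrm d\mu_x(y)=K(x,y)\dd y$.

\subsection{The linearized equation}
\begin{lemma}\label{lin}
For every ball $B$ we have $\iint_{B\times\R^n}K|\delta v|^2\dd x\dd y<\infty$. Let $\Upsilon\colon\R^n\times\R^n\to\R^n$ be locally Lipschitz and vanish when its first argument lies outside a compact set. Then
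\begin{equation}\label{lineq}
\iint K\,\delta v\cdot\delta\Phi\dd x\dd y=0\qquad\text{for }\Phi(x)=\Upsilon(x,v(x)).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi$ be Lipschitz with compact support, and let $u^h=u(\cdot+h)$. Test \eqref{weak} in $B_R$ with $\varphi(\cdot-h)-\varphi$, which has mean zero, and change variables. As $R\to\infty$, the term containing $\Delta$ and the error from shifting the domain are $O(1/R)$. We obtain
\[
\iint\big[J(\delta u^h)-J(\delta u)\big]\delta\varphi\;k\dd x\dd y=0 .
\]
For $h=te_i$ and $v^t=(u^h-u)/t$ this reads $\iint K_t\,\delta v^t\,\delta\varphi=0$, where
\[
K_t=k\int_0^1|\delta u+bt\,\delta v^t|^{p-2}\dd b .
\]
For $0<t\le1$, and with $c$ depending on $u$ and $p$,
\[
K_t\le c\,(1+|x|+|y|)^{\alpha(p-2)}|x-y|^{-n-\sigma},\qquad |v^t|\le c\,(1+|x|)^\alpha .
\]
Also $K_t\to K$ and $v^t\to v_i$ pointwise as $t\downarrow0$. Since $\alpha p<\sigma$, all integrals below converge uniformly at infinity.

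Testing with $\eta^2v^t$ for a cut-off function $\eta$ gives
\[
\iint K_t\,|\delta(\eta v^t)|^2=\iint K_t\,v^t(x)v^t(y)|\delta\eta|^2\le c .
\]
Fatou's lemma proves the first assertion. It also follows that $K_t^{1/2}\delta v^t\rightharpoonup K^{1/2}\delta v_i$ in $L^2_{\rm loc}$. By density, the equation for $v^t$ holds for all bounded, compactly supported $\varphi\in H^{\sigma/2}$. For such $\varphi$ we have $K_t^{1/2}\delta\varphi\to K^{1/2}\delta\varphi$ strongly in $L^2_{\rm loc}$. Hence \eqref{lineq} holds for all bounded, compactly supported $\Phi\in H^{\sigma/2}$.

Near a point where $v\ne0$, we have $K(x,x+h)\ge c|h|^{-n-\sigma}$ for all small $h$ in a fixed cone. By \eqref{coerc}, $v\in H^{\sigma/2}_{\rm loc}(\{v\ne0\})$. The function $\Phi_\eps=\Upsilon\big(x,(1-\eps/|v|)_+v\big)$ is Lipschitz near $\{v=0\}$, so it belongs to $H^{\sigma/2}$. Since $|\delta\Phi_\eps|\le c(|\delta v|+|x-y|)$ locally and uniformly in $\eps$, dominated convergence gives \eqref{lineq}.
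\end{proof}

\subsection{A Bernstein estimate}
\begin{proposition}\label{bern}
If $u\in\cS$ satisfies \eqref{two}, then $\nabla u(0)\ne0$.
\end{proposition}

\begin{proof}
Suppose that $v(0)=0$. Let $\Lambda=\ell^{30}$, let $e$ be given by Proposition~\ref{align}, and put $\rho=\frac12p^{-1/2}$. In $B_\rho$ define
\[
\sfd(x)=\frac{\rho^2-|x|^2}{2\rho},\qquad L=\sup_{B_\rho}\frac{2\sfd}\rho|v-e|\in[1,\infty),\qquad\psi=\Big(\frac{L\rho}{4\sfd}\Big)^2 .
\]
Then $|v-e|^2\le4\psi$ in $B_\rho$, and $W=\{|v-e|^2>\psi\}$ is a nonempty open set with $W\Subset B_\rho$. Choose a ball $B'\Subset B_\rho$ that contains $B_{\sfd(x)/2}(x)$ for all $x\in\overline W$. Outside $B'$, redefine $\psi$ so that it is smooth and bounded on $\R^n$. Put $w=|v-e|^2-\psi$. Let $\varphi=w$ in $W$ and $\varphi=0$ elsewhere.

\textit{Step 1: An integral inequality.} We use \eqref{lineq} with $\Phi=2(v-e)\varphi$. Since $\varphi(\varphi-w)=0$, we have pointwise
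\begin{align*}
\delta v\cdot\delta\Phi&=|\delta v|^2(\varphi(x)+\varphi(y))+\delta w\,\delta\varphi+\delta\psi\,\delta\varphi\\
&\ge\varphi(x)I(x,y)+\varphi(y)I(y,x),
\end{align*}
where $I(x,y)=|\delta v|^2+(\varphi-w)(y)+\psi(x)-\psi(y)$. By the symmetry of $K$,
\begin{equation}\label{D}
\limsup_{\eps\downarrow0}\int_W\varphi\,\sfD_\eps\dd x\le0,\qquad\sfD_\eps(x):=\int_{|y-x|>\eps}I(x,y)\dd\mu_x(y).
\end{equation}
We show that $\liminf_{\eps\downarrow0}\sfD_\eps>0$ almost everywhere in $W$.

Fix $x\in W$ with $\int|\delta v|^2\dd\mu_x<\infty$. Write $y=x+t\theta$ with $\theta\in\Sph$, and set
\[
\zeta=v(x)-e,\qquad\sfd=\sfd(x),\qquad t_*=p^{-10}\sfd,\qquad\chi=\min\{1,(t/4t_*)^4\}.
\]
We have $|\zeta|\ge\rho/(4\sfd)\ge\frac12$. In $B_{4t_*}(x)$,
\begin{equation}\label{loc}
|v|\le6|\zeta|,\qquad\sfd\,|\nabla\psi|+\sfd^2|D^2\psi|\le C|\zeta|^2 .
\end{equation}
Since $\varphi-w\ge0$ in $B'$ and $\varphi\ge0$ everywhere, we have the two bounds
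\begin{align*}
I&\ge|\delta v|^2+\psi(x)-\psi(y)&&\text{for }t\le4t_*,\\
I&\ge|\zeta|^2-2\zeta\cdot(v(y)-e)&&\text{for all }y .
\end{align*}
We use them with the weights $1-\chi$ and $\chi$, respectively. Let $S=S(x,y)$ and $S_o=v(x)\cdot\theta$, and put
\begin{gather*}
\sfG=\int_{t<2t_*}|\delta v|^2\dd\mu_x,\qquad\sfM=\int\chi\dd\mu_x,\\
\sfR=\int_{\Sph}\int_0^{t_*}\Big[\big||S|^{p-2}-|S_o|^{p-2}\big|\frac t\sfd+|S|^{p-2}\frac{t^2}{\sfd^2}\Big]\frac{\dd t\dd\theta}{t^{1+\sigma}} .
\end{gather*}
The function $(1-\chi)|S_o|^{p-2}\nabla\psi(x)\cdot\theta$ is odd in $\theta$. Hence, by \eqref{loc}, for $\eps<t_*$,
\begin{equation}\label{cut}
\bigg|\int_{t>\eps}(1-\chi)(\psi(y)-\psi(x))\dd\mu_x\bigg|\le C|\zeta|^2\big(\sfR+p^{-10}\sfM\big).
\end{equation}

\textit{Step 2: Long jumps.} We have $|u(y)-u(x)|^{p-2}v(y)=\frac1{p-1}\nabla_yJ(u(y)-u(x))$. An integration by parts, whose boundary terms at $x$ and at infinity vanish, gives
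\[
\int\chi\,v(y)\dd\mu_x=\int\chi\,m\,\xi(x,y)\dd\mu_x,\qquad m=\frac{n+sp-t\chi'/\chi}{p-1}=1+O(1/p).
\]
Let $t_1=p^{-20}\sfd$. We claim that
\begin{equation}\label{long}
\int_{t>t_1}\chi\,|m\xi-e|\dd\mu_x\le\frac C\ell\,|\zeta|\,\sfM .
\end{equation}
If $\sfd\ge p^{-8}$, this follows from \eqref{dir}. If $\sfd<p^{-8}$, then $|\zeta|\ge\sfd^{-1/2}$. In that case \eqref{Ho} gives $|\xi|\le p^{30\gamma}\sfd^{-\gamma}\le|\zeta|/p$ for $t_1\le t\le p^{-28}$, and \eqref{dir} covers larger $t$. This proves \eqref{long}.

For $t\le t_1$ we have $\chi\le t^2/\sfd^2$ and $|m\xi-e|\le C|\zeta|$. Combining these facts with \eqref{cut}, we get
\begin{equation}\label{low}
\liminf_{\eps\downarrow0}\sfD_\eps(x)\ge\tfrac12\sfG+\tfrac12|\zeta|^2\sfM-C_2|\zeta|^2\sfR,\qquad C_2=C_2(n).
\end{equation}

\textit{Step 3: Short jumps.} On each ray we apply Lemma~\ref{hardy} with $a(t)=v(x+t\theta)\cdot\theta$. By \eqref{H1},
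\begin{equation}\label{GG}
\int_{\Sph}\int_0^{2t_*}G\,\frac{\dd t\dd\theta}{t^{1+\sigma}}\le\tfrac14\sfG .
\end{equation}
We have $\big||S|^{p-2}-|S_o|^{p-2}\big|\le pQ^{p-3}|S-S_o|$ and $Q\le6|\zeta|$. By \eqref{H2} and Young's inequality, $C_2|\zeta|^2$ times the bracket in $\sfR$ is at most
\[
\tfrac14G+Cp^4|\zeta|^4Q^{p-4}\frac{t^2}{\sfd^2}\le\tfrac12G+Cp^4\Big[|S_o|^p+\Big(\frac{|\zeta|}8\Big)^p\Big]\frac{t^2}{\sfd^2}.
\]
In the last step we used $|\zeta|^4Q^{p-4}\le8^4\big(Q^p+(|\zeta|/8)^p\big)$, the second part of \eqref{H2}, and $t\le p^{-10}\sfd$. Integrating, and using $2-\sigma=\kappa\ge1/p$, we obtain
\[
C_2|\zeta|^2\sfR\le\tfrac18\sfG+Cp^{-15}t_*^{-\sigma}\bigg[\int_{\Sph}|S_o|^p\dd\theta+\Big(\frac{|\zeta|}8\Big)^p\bigg].
\]
Next we integrate $|S_o|^p\le C|S|^p+Cp^4G$ over $t_*<t<2t_*$. By \eqref{loc} and \eqref{GG},
\[
t_*^{-\sigma}\int_{\Sph}|S_o|^p\dd\theta\le C|\zeta|^2\sfM+Cp^4\sfG .
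\]
If $|\zeta|\ge2$, then $|v(x)|\ge|\zeta|/2$, so $(|\zeta|/8)^p\le C\int_{\Sph}|S_o|^p\dd\theta$. If $|\zeta|<2$, then $\sfd\ge\rho/8$, and \eqref{mass} gives
\[
t_*^{-\sigma}(|\zeta|/8)^p\le p^{22}4^{-p}\le|\zeta|^2\sfM .
\]
In both cases $C_2|\zeta|^2\sfR\le\frac14\sfG+\frac14|\zeta|^2\sfM$.

\textit{Step 4: Conclusion.} By \eqref{low} and Step 3, $\liminf_{\eps\downarrow0}\sfD_\eps(x)\ge\frac14|\zeta|^2\sfM>0$. The function $\sfd$ is bounded below on $W$. Hence \eqref{cut} and Step 3 also give $\sfD_\eps\ge-c(u,p,s)(1+\sfG)$ on $W$ for small $\eps$. This lower bound is integrable by Lemma~\ref{lin}. Fatou's lemma now contradicts \eqref{D}.
\end{proof}

From now on $\lambda=\ell^4$.

\begin{corollary}\label{one}
Let $u\in\cS$ with $\nabla u(0)=0$. If $u(z_+)\ge1-\lambda/p$ for some $z_+\in\Sph$, then
\[
u(z)>-(1-2\lambda/p)|z|\qquad\text{for }\lambda^{-6}\le|z|\le\lambda^6 .
\]
\end{corollary}

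\begin{proof}
Suppose that this fails at $z_-$, and let $\rho=\min\{1,|z_-|\}$. By \eqref{Li}, we have $\pm u(\rho\hat z_\pm)\ge\rho(1-4\lambda^7/p)$. Again by \eqref{Li}, the function $(1-2\ell^3/p)\rho^{-1}u(\rho\,\cdot)$ belongs to $\cS$. It satisfies \eqref{two}, contrary to Proposition~\ref{bern}.
\end{proof}

\section{Growth of the effective source}\label{S6}
\begin{proposition}\label{rigid}
There is no $u\in\cS$ with $\nabla u(0)=0$ and $\sup_{B_1}|u|=1$.
\end{proposition}

\begin{proof}
Suppose that $u$ is such a function. We use the results of \S\ref{S3} with $\Lambda=\lambda$ and $x_o=0$, and omit $x_o$ from the notation. Put
\[
F(R)=\sfF^+(R,2R)+\sfF^-(R,2R),\qquad F_*=\sup_{R\ge1}F(R)\le C .
\]
Let $z_o\in\overline B_1$ satisfy $|u(z_o)|=1$. By \eqref{Li}, $|u|\ge1-C\ell^3/p$ in the ball of radius $\frac1p$ about $(1+\frac2p)\hat z_o$. Hence $F_*\ge e^{-C\ell^3}$.

After replacing $u$ by a suitable $u_d$, we may assume that $F(1)\ge\frac12F_*$, while still $F(R)\le F_*$ for all $R\ge1$. Since $|S|^{p-2}\le2|S|^{p-1}+2^{2-p}$, the function $u$ and each of its rescalings $u_d$, $d\ge1$, satisfy
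\begin{equation}\label{mR}
\sfm(R)\le CF_*/R\qquad\text{for }R\ge1 .
\end{equation}

Call a radius $d\ge1$ \emph{active} if $u(z)\ge(1-\lambda/p)d^{1+\alpha}$ for some $z$ with $|z|=d$. If no radius in $(R,R')$ is active, then $\sfF^+(R,R')\le Ce^{-\lambda}\log(R'/R)$. As $e^{-\lambda}$ is much smaller than $F_*$, after changing the sign of $u$ if necessary there is an active $d_1\in(1,2)$. For every active $d$, Corollary~\ref{one} applied to $u_d$ gives
\begin{equation}\label{neg}
\sfF^-(\lambda^{-6}d,\lambda^6d)\le e^{-\lambda}.
\end{equation}
In particular, $\sfF^+(1,2)\ge\frac12F_*-e^{-\lambda}$.

\textit{Step 1: An initial lower bound.} Put $\rho=\lambda^{-2}$, $a=1-\lambda/p$ and
\[
\phi(z)=a\big(\sqrt{|z|^2+p^{-4}}-p^{-2}\big).
\]
By Corollary~\ref{one} for $u_{d_1}$, we have $-u(z)\le(1-\frac{3\lambda}{2p})|z|<\phi(z)$ for $\rho\le|z|\le1$. So $-u-\phi$ attains a nonnegative maximum over $\overline B_1$ at some $x\in B_\rho$. At this point $-u(x)\ge|x|-2\lambda\rho/p$.

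We have $|\nabla\phi|\le a$ and $|D^2\phi|\le ap^2$. Hence \eqref{pair} gives $\sfN_{B_1}[\phi](x)\le Cp^4a^{p-1}\le e^{-\lambda/2}$. Now we apply Lemmas~\ref{touch} and~\ref{mono} to $-u$ with $R=1$. With \eqref{mR} we obtain
\begin{equation}\label{start}
-\sfc(1)\le C\lambda^{-1}F_*+2e^{-\lambda/2}\le\tfrac18F_* .
\end{equation}

\textit{Step 2: The next active radius.} Let $d$ be active. Apply Proposition~\ref{upper} and Lemma~\ref{mono} to $u_d$ at unit scale. With \eqref{mR}, this gives
\begin{equation}\label{step}
\sfc(\lambda^6d)\le\frac{\lambda^{C_1}}\kappa\sfF^+(4d,\lambda^6d)+C\lambda^{-4}F_*+2e^{-\lambda/2}\le\frac{\lambda^{C_1}}\kappa\sfF^+(4d,\lambda^6d)+\tfrac18F_* .
\end{equation}
If $\sfc(\lambda^6d)\ge\frac14F_*$, it follows that
\[
\sfF^+(4d,\lambda^6d)\ge b:=\tfrac18\kappa\lambda^{-C_1}F_*\ge e^{-C\ell^3}.
\]
In particular, the interval $(4d,\lambda^6d)$ then contains an active radius.

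\textit{Step 3: Iteration.} Suppose that $d_1,\dots,d_j$ are active, and that
\[
4d_i<d_{i+1}<\lambda^6d_i,\qquad\sfF^+(4d_i,\lambda^6d_i)\ge b\qquad\text{for }i<j .
\]
Each radius lies in at most $\lambda$ of the intervals $(4d_i,\lambda^6d_i)$. By \eqref{flux}, \eqref{neg} and \eqref{start},
\begin{align*}
\sfc(\lambda^6d_j)&\ge-\tfrac18F_*+\big(\tfrac12F_*-e^{-\lambda}\big)+(j-1)\frac b\lambda-je^{-\lambda}\\
&\ge\tfrac14F_*+(j-1)\frac b{2\lambda}.
\end{align*}
So Step 2 provides $d_{j+1}$, and the construction never stops. Thus $\sfc(\lambda^6d_j)\to\infty$. On the other hand, \eqref{step} and $F\le F_*$ show that this sequence is bounded. This is a contradiction.
\end{proof}

\section{Proof of the gradient estimate}\label{S7}
In this section $c$ may depend on $n,p,s,r$. Note that $0<\beta\le\alpha<\tau$ and $(1+\beta)(p-1)=sp-\frac nr$.

\subsection{Compactness}
In the next lemma the tail of $u$ is not assumed to be uniformly bounded.

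\begin{lemma}\label{comp}
Let $H\ge1$ and $T\ge4$. Let $u$ solve \eqref{eq} in $B_T$, with
\[
\|f\|_{L^r(B_T)}\le H,\quad|u(x)|\le H\max\{1,|x|\}^{1+\alpha}\text{ in }B_T,\quad\int_{|z|>T}|u|^{p-1}k\dd z\le H .
\]
Then $\bar u=u\mathbf 1_{B_4}$ solves $(-\Delta_p)^s\bar u=g$ in $B_3$, and
\[
\|g\|_{L^r(B_3)}+\|u\|_{C^{1,\alpha_o}(B_1)}\le c(H).
\]
\end{lemma}

\begin{proof}
We have $g=f+c_o+g_1$ with the constant $c_o=\int_{|z|>4}J(u)k\dd z$. By the hypotheses and H\"older's inequality,
\[
|g_1|\le c(H)\Big[1+\int_{|z|>4}\big(|u|^{p-2}+|z|^{-1}|u|^{p-1}\big)k\dd z\Big]\le c(H)\quad\text{in }B_3 .
\]
Let $M=1+\|\bar u\|_{L^\infty}$ and let $\eta$ be a cut-off function in $B_3$. Test with $\varphi_\pm=\eta^p(M\mp\bar u)\ge\eta^p$. Young's inequality gives $\pm J(\delta\bar u)\,\delta\varphi_\pm\le c(H)|\delta\eta|^p$. Hence $\pm c_o\le c(H)$, and Theorem~\ref{GJ} applies to $\bar u$.
\end{proof}

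\subsection{The degenerate regime}
\begin{lemma}\label{deg}
Let $u$ solve \eqref{eq} in $B_1$, with
\begin{equation}\label{norm}
u(0)=0,\qquad\|u\|_{L^\infty(B_1)}+\|f\|_{L^r(B_1)}+\int_{|z|>1}|u|^{p-1}k\dd z\le1 .
\end{equation}
Then $\sup_{B_\rho}|u|\le c\big(\rho^{1+\beta}+\rho|\nabla u(0)|\big)$ for $0<\rho\le1$.
\end{lemma}

\begin{proof}
Suppose not. Then there are solutions $u_j$ satisfying \eqref{norm} and radii $\rho_j$ such that the quotient
\[
\frac{\sup_{B_\rho}|u_j|}{\rho^{1+\beta}+\rho|\nabla u_j(0)|}
\]
attains its maximum $M_j$ over $[\rho_j,1]$ at $\rho_j$, and $M_j\to\infty$. Necessarily $\rho_j\to0$. The functions $\tilde u_j=u_j(\rho_j\,\cdot)/\sup_{B_{\rho_j}}|u_j|$ satisfy
\[
\sup_{B_1}|\tilde u_j|=1,\qquad|\nabla\tilde u_j(0)|\le M_j^{-1},\qquad\sup_{B_R}|\tilde u_j|\le R^{1+\beta}\ \text{ for }1\le R\le\rho_j^{-1}.
\]
They solve \eqref{eq} in $B_{1/\rho_j}$ with right-hand sides $\tilde f_j$, and
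\[
\|\tilde f_j\|_{L^r(B_{1/\rho_j})}+\int_{|z|>1/\rho_j}|\tilde u_j|^{p-1}k\dd z\le M_j^{1-p}.
\]
Lemma~\ref{comp} applies, with a fixed $H$, to $R^{-1-\alpha}\tilde u_j(R\,\cdot)$ for $1\le R\le1/(4\rho_j)$. Hence a subsequence converges in $C^1_{\rm loc}(\R^n)$ to a function $u$ that satisfies the bounds in Definition~\ref{class}. Moreover $\nabla u(0)=0$ and $\sup_{B_1}|u|=1$.

Fix a ball $D=B_R(x_o)$. For large $j$, the function $\tilde u_j$ satisfies \eqref{weak} with the additional term $\int\tilde f_j\varphi$ and with the constant
\[
\sfc_j=-\int_{\R^n\setminus D}J\big(\tilde u_j(z)-\tilde u_j(x_o)\big)k(z-x_o)\dd z .
\]
By \eqref{far} and the bounds above, all other terms in this identity converge. Hence $\sfc_j$ converges as well, and $u\in\cS$. This contradicts Proposition~\ref{rigid}.
\end{proof}

\subsection{The non-degenerate regime}
We define the excess
\[
\sfE(u;\rho)=\min_{P\text{ affine}}\big(|B_\rho|^{-1}\|u-P\|_{L^2(B_\rho)}^2\big)^{1/2}.
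\]

\begin{lemma}\label{nondeg}
Let $U$ solve $(-\Delta_p)^sU=g$ in $B_{1/2}$. Suppose that $|\nabla U(0)|=1$ and $\|U\|_{C^{1,\alpha_o}(\R^n)}+\|g\|_{L^r(B_{1/2})}\le H$. Then $\sfE(U;\rho)\le c(H)\rho^{1+\beta}$ for all $\rho>0$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $U_j$, $g_j$ and $\rho_j\to0$ such that
\[
M_j:=\rho_j^{-1-\beta}\sfE(U_j;\rho_j)\to\infty,\qquad\sfE(U_j;\rho)\le2M_j\rho^{1+\beta}\ \text{ for }\rho\ge\rho_j .
\]
Let $P_j$ be the minimizer in $\sfE(U_j;\rho_j)$. Along a subsequence, $\nabla P_j\to e\in\Sph$. Put
\[
w_j=\frac{(U_j-P_j)(\rho_j\,\cdot)}{M_j\rho_j^{1+\beta}} .
\]
Then $\sfE(w_j;1)=1$. Comparing the minimizers at consecutive dyadic radii gives $\|w_j\|_{L^2(B_R)}\le cR^{\frac n2+1+\beta}$ for $R\ge1$.

Affine functions are $(s,p)$-harmonic, because $sp>p-1$. Therefore
\[
\frac12\iint\frac{a_j(x,y)\,\delta w_j\,\delta\varphi}{|x-y|^{n+\sigma}}\dd x\dd y=\frac{\rho_j^{\tau-\beta}}{M_j}\int g_j(\rho_jx)\varphi(x)\dd x
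\]
for test functions supported in $B_{1/(2\rho_j)}$, where
\[
a_j(x,y)=(p-1)\int_0^1\bigg|\frac{\delta\big[\big((1-b)P_j+bU_j\big)(\rho_j\,\cdot)\big]}{\rho_j|x-y|}\bigg|^{p-2}\dd b .
\]
These coefficients are uniformly bounded. They converge locally uniformly to $(p-1)\big|e\cdot\frac{x-y}{|x-y|}\big|^{p-2}$. The source term tends to $0$ in $L^r$, since $\tau-\frac nr\ge\beta$, and we have $r>2$.

We test with $\eta^2w_j$ as in Lemma~\ref{lin}, and use \eqref{coerc} and $1+\beta<\sigma$. This shows that $w_j$ is bounded in $H^{\sigma/2}_{\rm loc}$. A subsequence converges in $L^2_{\rm loc}$ to a function $w$ with $\sfE(w;1)=1$ and the same growth. The limit is a weak solution in $\R^n$ for the stable operator with kernel $|e\cdot\hat h|^{p-2}|h|^{-n-\sigma}$. By Theorem~\ref{RS}, all mollifications of $w$ are affine. So $w$ is affine, which contradicts $\sfE(w;1)=1$.
\end{proof}

\subsection{Conclusion}
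\begin{proof}[Proof of Theorem~\ref{T1}]
By scaling and homogeneity we may assume that $R=1$ and that the bracket in the asserted estimate is at most $1$. Fix a point of $B_1$ and move it to the origin. Subtract $u(0)$ and divide by a constant $c$. By Theorem~\ref{GJ}, we may then assume that \eqref{norm} holds and that $\rho_o:=|\nabla u(0)|^{1/\beta}\le\frac14$. For $\rho_o/2\le\rho\le1$, Lemma~\ref{deg} gives
\begin{equation}\label{camp}
\sfE(u;\rho)\le c\rho^{1+\beta}.
\end{equation}

If $\rho_o>0$, put $\tilde u=\rho_o^{-1-\beta}u(\rho_o\,\cdot)$, so that $|\nabla\tilde u(0)|=1$. By Lemma~\ref{deg}, this function satisfies the hypotheses of Lemma~\ref{comp} with $T=1/\rho_o$ and $H=c$. Let $\eta\in C_c^\infty(B_1)$ equal $1$ in $B_{3/4}$. By Lemma~\ref{comp}, $U=\eta\tilde u$ satisfies the hypotheses of Lemma~\ref{nondeg} with $H=c$. Scaling back gives \eqref{camp} for $\rho\le\rho_o/2$.

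Thus \eqref{camp} holds at every point of $B_1$ and for all $\rho\le1$. Campanato's characterization of $C^{1,\beta}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Since $\int|u|^{p-1}(1+|x|)^{-n-sp}\dd x<\infty$, dominated convergence shows that
\[
\Big(R^{-n}\int_{B_{2R}}|u|^{p-1}\dd x\Big)^{\frac1{p-1}}+\Tail(u;B_R)=o(R^{sp'})\qquad\text{as }R\to\infty .
\]
The local sup-estimate bounds $\|u\|_{L^\infty(B_R)}$ by a constant times the left-hand side; see \cite[Theorem~1.1]{DKP} and \cite[Corollary~2.1]{KMS}. Theorem~\ref{T1} with $r=\infty$ now gives $[\nabla u]_{C^{0,\alpha}(B_R)}\to0$. Hence $\nabla u$ is constant.
\end{proof}

\end{document}
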